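# Self-similarity breaking with collisionless matter for arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behaviour of all expanding non-vacuum Bianchi VII₀ solutions of the Einstein-Vlasov system with compact momentum support, for massive and for massless particles. Neither small data nor reflection symmetry is assumed. For massive particles the Weyl parameter converges, and this remains true in the presence of collisions. For massless particles a gravitational wave retains a limiting fraction of the energy. The possible fractions are exactly the numbers in $[0,\frac13)$, and the Weyl parameter diverges precisely when the fraction is positive.

## 1 Introduction

The microwave background is isotropic to high accuracy, and one would like to conclude the same for the geometry of the universe. For exactly isotropic collisionless radiation this is the theorem of Ehlers, Geren and Sachs [2]. Bianchi VII₀ models show that the approximate statement is delicate. They contain a gravitational wave [8] whose wavelength becomes short compared with the Hubble radius, so the shear can be small while the Weyl curvature is not. Wainwright, Hancock and Uggla [17] proved for non-tilted perfect fluids that a normalised curvature variable $N_+=1/M$ diverges, which they called self-similarity breaking. See [10] for radiation fluids and [4] for tilted fluids.

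For collisionless matter two results are available, both for small, reflection symmetric data. Lee and Nungesser [5] found that massive particles behave like dust. Lee, Nungesser and Stalker [6] found that for massless particles the shear need not decay and the Weyl parameter can blow up. Published large data results, such as [12, 13], use symmetries under which the Vlasov equation can be solved explicitly; see [1] for a recent account.

Here we remove both restrictions in both cases.

- Theorem 1 extends the theorem of [5] to all data and improves the relative error in the metric from $t^{-1/3}$ to $t^{-2/3}$. Apart from one estimate, it also holds for every global solution with collisions.
- Theorem 2 gives the asymptotics of every massless solution, including the leading oscillation of the axial shear and a dichotomy for the Weyl parameter.
- Theorem 3 shows that the limiting energy fraction of the wave depends continuously on the data, and determines its range.

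The bootstrap arguments of [5, 6] are replaced by a new monotone function, which needs only energy conditions. It contains a correction of the kind used for expanding spacetimes with two Killing fields [7, 14]; for monotone functions in fluid models see [3]. Removing oscillations by a change of variables follows [17]. Describing collisionless radiation by a potential for the anisotropy goes back to Misner [9], and the conserved quantity $r$ below is the analogue of the one used for type VI₀ in [1].

Massless particles also exchange momentum with the wave. In [6] the corresponding terms are dropped on grounds of reflection symmetry. They involve moments of $p_1p_2p_3$, which is invariant under the reflections, a point made in [1] for type II. We keep these terms and do not rely on the results of [5, 6].

## 2 The Einstein-Vlasov system

### 2.1 The equations with Bianchi symmetry

We use the conventions of [5, 15]. The metric is $-dt^2+g_{ab}(t)\xi^a\xi^b$, where $\xi^a$ is dual to a left-invariant frame with

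$$[e_1,e_2]=e_3,\qquad [e_3,e_1]=e_2,\qquad [e_2,e_3]=0.$$

Write $k_{ab}=Hg_{ab}+\sigma_{ab}$ with $\sigma$ trace free, and put $\ell=(\det g)^{1/6}$ and $\tau=\log\ell$. A dot denotes $d/dt$ and a prime $d/d\tau=H^{-1}d/dt$. With $S=S^a_a$, the Einstein equations are

$$\dot g_{ab}=2k_{ab},\qquad \dot k^a_b=-R^a_b-3Hk^a_b+S^a_b+\tfrac12(\rho-S)\delta^a_b,\tag{1}$$

$$R-k_{ab}k^{ab}+9H^2=2\rho,\qquad \nabla^bk_{ba}=-J_a.\tag{2}$$

For particles of mass $m\ge0$ we have $p^0=(m^2+g^{ab}p_ap_b)^{1/2}$ and

$$(\rho,\ J_a,\ S_{ab})=\ell^{-3}\int f\,\Big(p^0,\ p_a,\ \frac{p_ap_b}{p^0}\Big)\,dp,\qquad dp=dp_1dp_2dp_3.$$

The function $f$ is constant along the characteristics

$$\dot p_a=(p^0)^{-1}C^d_{ba}p^bp_d.\tag{3}$$

Their flow preserves $dp$, because $C^d_{ba}$ is antisymmetric in $b,a$ and $C^a_{ba}=0$. Along them $\partial_t|p|_g^2=-2k^{ab}p_ap_b$.

Throughout, $f_0=f(t_0,\cdot)\ge0$ is smooth, compactly supported and not identically zero. If $m=0$, it vanishes near $p=0$. Then

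$$\rho>0,\qquad (S_{ab})\ge0,\qquad S\le\rho,\qquad |J|^2\le\rho S.\tag{4}$$

For $m=0$ we have $S=\rho$. For $m>0$, the inequalities $p^0-m\le|p|_g^2/p^0\le2(p^0-m)$ give

$$\tfrac12\ell^3S\le\ell^3\rho-\mu\le\ell^3S\quad\text{for a constant }\mu>0,\tag{5}$$

namely the rest mass $\mu=m\int f\,dp$. By *massive matter* we mean any matter satisfying (4) and (5). This includes Boltzmann matter with particle-conserving collisions, and mixtures of massive and massless species.

Since $R\le0$, (2) shows that $H$ never vanishes, and we take $H>0$. From (1), (2) and (4),

$$|k|_g\le3H,\qquad H^2\le-\dot H\le3H^2.\tag{6}$$

Equations (1) and (3) form an ordinary differential equation for $g$, $k$ and the characteristic map on $\operatorname{supp}f_0$. It is locally Lipschitz, and it propagates (2); compare [11]. By (6), the quantities $g$, $g^{-1}$, $k$, $p^0$ and $1/p^0$ stay bounded on finite intervals. Hence solutions exist on $[t_0,\infty)$ and depend continuously on the data on finite intervals. For other massive matter we assume existence on $[t_0,\infty)$. In either case (6) gives $\tau\to\infty$.

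We write $x\approx y$ if $C^{-1}y\le x\le Cy$.

### 2.2 Bianchi VII₀ variables without reflection symmetry

Let $A,B\in\{2,3\}$. Write

$$g=a^2(\xi^1)^2+g_{AB}(\xi^A+\chi^A\xi^1)(\xi^B+\chi^B\xi^1),\qquad b^4=\det(g_{AB}),$$

so that $\ell^3=ab^2$. Put $E_1=a^{-1}(e_1-\chi^Ae_A)$, and complete it to an orthonormal frame with $E_A=Q_{BA}e_B$ and $\det Q=b^{-2}$. From now on, components of $k$, $J$, $S$ and the curvature refer to this frame. We transport it by

$$\dot E_A=-k_{AB}E_B,\qquad\text{so that}\qquad \dot E_1=-k_{11}E_1-2k_{1A}E_A.\tag{7}$$

We identify vectors in the $(E_2,E_3)$-plane with complex numbers. We identify a trace free symmetric $2\times2$ matrix $s$ with $s_{22}+is_{23}$; it then acts by $q\mapsto s\bar q$. Set

$$H_1=k_{11}=\dot a/a,\qquad (k_{AB})=H_\perp\mathrm{Id}+s,\qquad H_\perp=\dot b/b,\qquad u=k_{12}+ik_{13},$$

$$S_\perp=S_{22}+S_{33},\qquad \Pi=\tfrac12(S_{22}-S_{33})+iS_{23},\qquad |\Pi|\le\tfrac12S_\perp.$$

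Let $\mathsf R$ be the rotation by a right angle. The matrix of $\operatorname{ad}E_1$ on the plane is $a^{-1}Q^{-1}\mathsf RQ=n\mathsf R$, where

$$n=\ell^{-3}(Q^TQ)^{-1}=:N\,\mathrm{Id}+\nu,\qquad \operatorname{tr}\nu=0,\qquad N^2-|\nu|^2=a^{-2}.\tag{8}$$

Differentiating with (7) gives

$$\dot N=-H_1N+2\operatorname{Re}(s\bar\nu),\qquad \dot\nu=-H_1\nu+2Ns.\tag{9}$$

At each time $n$ can be diagonalised by a rotation. The diagonal formulas for the Ricci tensor [5, §2.3] therefore give $R=R_{11}=-2|\nu|^2$, $R_{1A}=0$ and $(R_{AB})=2N\nu$.

The motion (7) of the frame adds $-2|u|^2$ to the equation for $k_{11}$ and $2u_Au_B$ to the equation for $k_{AB}$. Thus (1) and the first equation of (2) give

$$\dot H_1=-3HH_1+2|\nu|^2-2|u|^2+\tfrac12(\rho+S_{11}-S_\perp),\tag{10}$$

$$\dot H_\perp=-3HH_\perp+|u|^2+\tfrac12(\rho-S_{11}),\tag{11}$$

$$\dot s=-3Hs-2N\nu+u^2+\Pi,\tag{12}$$

$$2H_1H_\perp+H_\perp^2=\rho+|s|^2+|\nu|^2+|u|^2.\tag{13}$$

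Define $\Sigma_+$ by $H_\perp=H(1+\Sigma_+)$, so that $H_1=H(1-2\Sigma_+)$. Put

$$M=\frac HN,\quad X^2=\frac{|s|^2+|\nu|^2}{3H^2},\quad U^2=\frac{|u|^2}{3H^2},\quad \Omega=\frac\rho{3H^2},\quad \zeta=\frac\nu N,\quad y=\log\frac ab.$$

In the diagonal case $\Sigma_+$, $M$ and $X$ are the variables of [5, 17]. The constraint (13) reads

$$\Delta^2:=\Sigma_+^2+X^2+U^2=1-\Omega<1.$$

In particular $H_\perp>0$ and $|\sigma|\le\sqrt6\,\Delta H$. By (8),

$$|\zeta|<1,\qquad M=aH\sqrt{1-|\zeta|^2},\qquad |\zeta|\le\min\big(a|\nu|,\ \sqrt3MX\big).\tag{14}$$

Also $y'=-3\Sigma_+$, and (10) and (11) give

$$\partial_t(\ell^3\dot y)=\ell^3\big(2|\nu|^2-3|u|^2+S_{11}-\tfrac12S_\perp\big).\tag{15}$$

Since $\nabla^jk_{ji}=\operatorname{tr}(k\circ\operatorname{ad}E_i)$, the momentum constraint contains the equation $(n\mathsf R)^Tu=(J_2,J_3)$. The eigenvalues of $n$ are $N\pm|\nu|$. Therefore

$$|u|\le2|J|/N\le2\sqrt3\,M\sqrt S\qquad\text{if }|\zeta|\le\tfrac12.\tag{16}$$

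The Weyl parameter is defined by $\mathcal W^2=(|\mathsf E|^2+|\mathsf B|^2)/(6H^4)$, where $\mathsf E$ and $\mathsf B$ are the electric and magnetic parts of the Weyl tensor. Up to sign, they are the trace free parts of

$$R_{ij}+3Hk_{ij}-k_{il}k_{lj}-\tfrac12S_{ij}\qquad\text{and}\qquad \tfrac12(\operatorname{tr}n)\sigma-\tfrac32(n\sigma+\sigma n),$$

where $n$ is extended by zero in the direction $E_1$ [16, Ch. 1]. The terms containing $N$ are $2N\nu$ in the first tensor, and $-2Ns$ and $-\frac12Nu$ in the second. With (4) and (16) we obtain

$$\Big|\mathcal W-\frac{2X}M\Big|\le C\Big(\Delta+\frac{\sqrt S}H\Big)\qquad\text{if }|\zeta|\le\tfrac12.\tag{17}$$

### 2.3 The Vlasov equation in the adapted frame

For a particle put

$$\lambda=p_1-\chi^Ap_A=a\,p(E_1),\qquad v=\frac{\lambda}{ap^0},\qquad q=p(E_2)+ip(E_3),\qquad r=(p_2^2+p_3^2)^{1/2}.$$

Equations (3) and (7) give

$$\dot\lambda=-2a\operatorname{Re}(u\bar q)-\frac a{p^0}\operatorname{Im}(\nu\bar q^2),\qquad \dot q=-H_\perp q-s\bar q-iv(Nq+\nu\bar q).\tag{18}$$

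By (3) the vector $(p_2,p_3)$ only rotates, so $r$ is conserved. By (8), $r^2=\ell^3(N|q|^2+\operatorname{Re}(\nu\bar q^2))$, and $(g_{AB})$ has the same eigenvalues as $\ell^3n$. For $|\zeta|\le\frac12$ it follows that

$$r\approx b|q|,\qquad b|q|=r\,(1+O(|\zeta|)),\qquad g_{AB}=b^2(\delta_{AB}+O(|\zeta|)).\tag{19}$$

## 3 The monotonicity argument

### 3.1 A monotone function

Put $w=\operatorname{Re}(s\bar\zeta)$. By (9), $\dot\zeta=2s-2w\zeta$. Together with (12) this gives

$$\dot w=-3Hw+2|s|^2-2|\nu|^2-2w^2+\operatorname{Re}\big((u^2+\Pi)\bar\zeta\big).\tag{20}$$

Define

$$F=a\big(H_1+H_\perp+\tfrac12w\big).$$

We have $F/(aH)=2-\Sigma_++w/(2H)$, and $|\Sigma_+|+\frac{\sqrt3}2X\le\frac{\sqrt7}2<\frac32$. Using also (14),

$$\tfrac12aH\le F\le4aH,\qquad M\le2F,\qquad |\zeta|\le4F.\tag{21}$$

**Proposition 1.** *For any matter satisfying (4), we have $\dot F\le-\frac34aH_\perp^2$, and $\zeta\to0$ as $t\to\infty$.*

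*Proof.* Add (10), (11) and half of (20). Use $H_1-3H=-2H_\perp$, and eliminate $\rho+|s|^2+|\nu|^2$ by (13). The result is

$$\frac{\dot F}a=-\big(H_\perp^2+H_\perp w+w^2\big)-2|u|^2-\tfrac12S_\perp+\tfrac12\operatorname{Re}\big((u^2+\Pi)\bar\zeta\big).$$

The last term is at most $\frac12|u|^2+\frac14S_\perp$, and the first bracket is at least $\frac34H_\perp^2$. This proves the inequality.

Put $\varphi=aH_\perp$. It follows that $aH$ is bounded and that

$$\int\varphi\,d\log b=\int aH_\perp^2\,dt<\infty.$$

By (11), $b^2\varphi=\ell^3H_\perp$ is positive and non-decreasing. Hence $\partial_t(b^2)=2\ell^3H_\perp/a\ge cH$ for some $c>0$, and so $b\to\infty$.

While $b$ increases from $b(t)$ to $2b(t)$, we have $\varphi\ge\varphi(t)/4$. Therefore

$$\frac{\log2}4\,\varphi(t)\le\int_t^\infty aH_\perp^2\,dt\longrightarrow0.$$

Finally, (13) gives $|\nu|^2\le6HH_\perp$, so $|\zeta|^2\le a^2|\nu|^2\le6(aH)\varphi\to0$. ∎

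### 3.2 Matter terms

Put $\beta=2$ for massless Vlasov matter and $\beta=\frac32$ for massive matter.

**Lemma 1.** *There is $c_0>0$ such that $\ell^{2\beta}\rho\ge c_0$ whenever $|\zeta|\le\frac12$. In the massless case we have the stronger bound*

$$\ell^3\rho\ge c_0\max(a^{-1},b^{-1}),\tag{22}$$

*with $c_0$ depending only on $f_0$.*

*Proof.* The massive case is contained in (5). In the massless case, let $r\le r_0$ on the support of $f_0$, and hence on the support of $f$ at all times. The set $\{|\lambda|<\delta,\ r\le r_0\}$ has volume $2\pi r_0^2\delta$, so

$$\int_{|\lambda|<\delta}f\,dp\le2\pi r_0^2\,\delta\,\|f_0\|_\infty.\tag{23}$$

Choosing $\delta$ so that the right side equals $\frac12\int f_0\,dp$ gives $\int f|\lambda|\,dp\ge\frac\delta2\int f_0\,dp$. Moreover, $\int fr\,dp$ is a positive constant.

Since $p^0\ge\max(|\lambda|/a,|q|)$, (22) follows from (19). It implies $\ell^4\rho\ge c_0$, because $\min(a,b)\le\ell$. ∎

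### 3.3 Estimate of $M$

Define

$$Z=\ell^\beta\big(3H+\tfrac12w\big)=3\ell^\beta H\,(1+O(|\zeta|)),\qquad Z\ge2\ell^\beta H.$$

From (10), (11) and (20),

$$\partial_t\big(3H+\tfrac12w\big)=-9H^2+|s|^2+|\nu|^2+\tfrac32\rho-\tfrac12S+O(|\zeta|H^2).$$

Using the constraint, we obtain

$$(\log Z)'=-D+O(|\zeta|),\qquad D=\begin{cases}\Sigma_+^2+U^2&\text{(massless)},\\[2pt] \frac32\Sigma_+^2+\frac32U^2+\frac12X^2+\frac S{6H^2}&\text{(massive)}.\end{cases}\tag{24}$$

The implied constant is absolute. Call it $C_*$, and put $\varepsilon_0=\min\big(\frac12,\frac1{32C_*}\big)$.

By Proposition 1 there is a time $t_1$ such that $|\zeta|\le\varepsilon_0$ on $[t_1,\infty)$. By (21) and the monotonicity of $F$, any $t_1$ with $F(t_1)\le\varepsilon_0/4$ will do. We call a constant *uniform* if it depends only on upper bounds for $F(t_1)$, $Z(t_1)$ and $1/c_0$.

**Proposition 2.** *For massless Vlasov matter and for massive matter, the following hold on $[t_1,\infty)$ with uniform constants:*

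$$F+M+|\zeta|\le Ce^{-(\tau-\tau_1)/16},\qquad \ell^\beta H\approx1.$$

*Moreover $\int^\infty D\,d\tau<\infty$, and $\ell^\beta H$ converges to some $H_\infty>0$.*

*Proof.* Proposition 1 and (21) give $(\log F)'\le-\frac3{16}(1+\Sigma_+)^2$. We have $D\ge\Sigma_+^2$ and $(1+\Sigma_+)^2+\Sigma_+^2\ge\frac12$. Hence

$$(\log FZ)'\le-\tfrac3{32}+C_*\varepsilon_0\le-\tfrac1{16}.$$

By Lemma 1, $Z^2\ge\frac43\ell^{2\beta}\rho\ge c_0$. So $F$ decays at the stated rate, and by (21) so do $M$ and $\zeta$.

The error in (24) is now integrable. Since $D\ge0$ and $Z$ is bounded below, the remaining assertions follow. ∎

Thus $N_+=1/M\to\infty$ for every solution. This is self-similarity breaking in the sense of [17].

### 3.4 Removing the oscillations of $X$

Put $z_\pm=s\pm i\nu$, so that $\frac12(|z_+|^2+|z_-|^2)=3H^2X^2$. Let

$$\mathcal D_\pm=\partial_t\mp2iN+H_1+H_\perp.$$

Equations (9) and (12) become

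$$\mathcal D_\pm z_\pm=-H_\perp z_\mp+u^2+\Pi.\tag{25}$$

Set $\tilde z_\pm=z_\pm\pm\frac{iH_\perp}{4N}z_\mp$. We have $\mathcal D_\pm z_\mp=\mathcal D_\mp z_\mp\mp4iNz_\mp$ and $\partial_t(H_\perp/N)=O(MH)$. The term $H_\perp z_\mp$ therefore cancels, and

$$\mathcal D_\pm\tilde z_\pm=u^2+\Pi+O\big(M(H^2X+|u|^2+S)\big).\tag{26}$$

With $\phi=\int N\,dt$, every function $z$ satisfies

$$\partial_t\big(ab\,e^{\mp2i\phi}z\big)=ab\,e^{\mp2i\phi}\,\mathcal D_\pm z.\tag{27}$$

## 4 Convergence of the metric, decay rates and the Weyl parameter

### 4.1 Convergence of the metric

**Lemma 2.** *Suppose that $y=y_\infty+O(\ell^{-\gamma})$ with $0<\gamma\le1$, and that $|\zeta|+U=O(\ell^{-1})$. Then $g_{ab}=\ell^2(\bar g_{ab}+O(\ell^{-\gamma}))$ for a constant positive definite matrix $\bar g$.*

*Proof.* We have $a=\ell e^{2y/3}$ and $b=\ell e^{-y/3}$, and $g_{AB}$ is given by (19). Equation (7) gives $\dot\chi^Ae_A=2au_AE_A$. Hence $\chi'=O(U)$, and $\chi=\chi_\infty+O(\ell^{-1})$. ∎

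### 4.2 Massive matter

**Theorem 1.** *Consider any expanding Bianchi VII₀ solution with massive matter on $[t_0,\infty)$, in particular any solution of the Einstein-Vlasov system with $m>0$. There are a positive definite matrix $\mathcal G_{ab}$ and constants $M_*>0$, $X_*\ge0$ such that*

$$g_{ab}=t^{4/3}\big(\mathcal G_{ab}+O(t^{-2/3})\big),\qquad H=\frac2{3t}\big(1+O(t^{-2/3})\big),$$

$$M=M_*t^{-1/3}\big(1+O(t^{-2/3})\big),\qquad X=X_*t^{-1/3}+O(t^{-2/3}),$$

$$|\Sigma_+|+U+\frac S\rho=O(t^{-2/3}),\qquad \mathcal W=\frac{2X_*}{M_*}+O(t^{-1/3}).$$

*For Vlasov matter with $m>0$ we have in addition $S/\rho=O(t^{-4/3})$.*

*Proof.* By Proposition 2, $H\approx\ell^{-3/2}$, and $\Delta^2+S/H^2$ is integrable in $\tau$. Put $K=\ell^3\rho-\mu$. The Einstein equations imply conservation of energy, which reads

$$K'=-\ell^3\big(S+H^{-1}\sigma^{ab}S_{ab}\big).$$

Thus $|K'|\le CS/H^2$, so $K$ converges, and therefore so does $\Omega$. Since $1-\Omega=\Delta^2$ is integrable, $\Delta\to0$. In particular $a$ and $b$ are $\ell^{1+o(1)}$.

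By (5), $K'\le-(1-\sqrt6\Delta)K$ at late times, and hence

$$S/H^2\le CK\le\ell^{-1+o(1)}.$$

Let $\alpha_\pm=ab\,e^{\mp2i\phi}\tilde z_\pm$ and $|\alpha|^2=\frac12(|\alpha_+|^2+|\alpha_-|^2)$. Then $|\alpha|=\sqrt3\,abHX(1+O(M))$. By (16), (26) and (27),

$$|\alpha_\pm'|\le CM|\alpha|+C\,abS/H\le CM|\alpha|+\ell^{-1/2+o(1)}.$$

Gronwall's inequality shows that $\alpha_\pm$ converge, so $X\le\ell^{-1/2+o(1)}$. Equation (15) then gives $|(\ell^3\dot y)'|\le\ell^{1/2+o(1)}$, and hence $|\Sigma_+|\le\ell^{-1+o(1)}$.

Together with (16), these bounds show that $\Delta$ is integrable in $\tau$. Consequently $a\approx b\approx\ell$ and $M\approx\ell^{-1/2}$. Repeating the preceding estimates, now without the losses $o(1)$, gives

$$\frac S{H^2}+X^2+|\Sigma_+|+U+|\zeta|+|y-y_\infty|=O(\ell^{-1}),\qquad \alpha_\pm=\alpha_\pm^\infty+O(\ell^{-1/2}).$$

By (24), $\ell^{3/2}H=H_\infty+O(\ell^{-1})$. Integrating $dt=d\ell/(\ell H)$ gives $t=\frac{2}{3H_\infty}\ell^{3/2}(1+O(\ell^{-1}))$. The estimates of the theorem follow from Lemma 2, (14) and (17).

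For Vlasov matter, $(\log|p|_g)'=-1+O(\Delta)$ along the characteristics. So $|p|_g\le C\ell^{-1}$ on the support of $f$, and $S/\rho=O(\ell^{-2})$. ∎

### 4.3 Massless particles: the wave and the momenta

From now on the matter is Vlasov matter with $m=0$. Proposition 2 gives $\ell^4\rho\le C$. By (22), $\ell/a$ and $\ell/b$ are then bounded. Since $ab^2=\ell^3$, we obtain from (14) and (16), with uniform constants,

$$a\approx b\approx\ell,\qquad H\approx\ell^{-2},\qquad M\approx\ell^{-1},\qquad |\zeta|+U\le C\ell^{-1}.\tag{28}$$

These bounds give only $\Pi=O(H^2)$ and $\lambda'=O(\ell p^0)$, which is not enough for convergence. We must use the oscillations. The frequencies of the wave relative to a particle are $2N(1\pm v)$, and they degenerate for particles moving along the axis. The coupling, however, contains the factor $|q|^2=(p^0)^2(1-v^2)$, which compensates exactly.

**Proposition 3.** *There are constants $\alpha_\pm\in\mathbb C$, and a number $\lambda_\infty$ for each characteristic with $r>0$, such that*

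$$\big|ab\,z_\pm-\alpha_\pm e^{\pm2i\phi}\big|\le C\ell^{-1},\qquad |\lambda-\lambda_\infty|\le Cp^0$$

*whenever $t\ge t_1$ and $\ell\ge C$. The constant $C$ is uniform.*

*Proof.* Along a characteristic with $r>0$ we have $q\ne0$. Define

$$\Theta_\pm=\frac{q^2}{p^0(1\pm v)}=p^0(1\mp v)\,\frac q{\bar q},\qquad |\Theta_\pm|\le2p^0.$$

By (18), $\dot q=-iNvq+O(H|q|)$, while the derivatives of $p^0$ and $vp^0$ are $O(Hp^0)$. The second expression for $\Theta_\pm$ therefore gives $\dot\Theta_\pm=-2iNv\Theta_\pm+O(Hp^0)$, uniformly up to the axis. By the first expression,

$$(\partial_t\mp2iN)\Theta_\pm=\mp2iN\,\frac{q^2}{p^0}+O(Hp^0).\tag{29}$$

*The wave.* We have $\Pi=\frac1{2\ell^3}\int f\,\frac{q^2}{p^0}\,dp$. Put $T_\pm=\frac1{2\ell^3}\int f\,\Theta_\pm\,dp$, so that $|T_\pm|\le\rho$. The measure $f\,dp$ is transported by the characteristics, so (29) gives

$$\mathcal D_\pm T_\pm=\mp2iN\,\Pi+O(H^3).$$

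Let $\hat z_\pm=\tilde z_\pm\mp\frac i{2N}T_\pm$. Then $\Pi$ cancels from (26), and by (28)

$$\mathcal D_\pm\hat z_\pm=O(MH^2),\qquad \hat z_\pm-z_\pm=O(MH).$$

By (27), $(ab\,e^{\mp2i\phi}\hat z_\pm)'=O(\ell^{-1})$. This proves the first estimate.

*The momenta.* Since $2i\nu=z_+-z_-$, (18) and (28) give

$$\dot\lambda=\frac a{2p^0}\operatorname{Re}\big((z_+-z_-)\bar q^2\big)+O(MHap^0).$$

By (25) and (29),

$$\partial_t(z_\pm\bar\Theta_\pm)=\pm2iNz_\pm\,\bar q^2/p^0+O(H^2p^0).$$

Consequently the corrected momentum

$$\tilde\lambda=\lambda-\frac a{4N}\operatorname{Im}\big(z_+\bar\Theta_++z_-\bar\Theta_-\big)$$

satisfies $|\tilde\lambda-\lambda|+|\tilde\lambda'|\le CMap^0\le Cp^0$.

By (19) and (28), $\ell p^0\approx|\lambda|+r$. Once $\ell$ exceeds a uniform constant, we therefore also have $\ell p^0\approx|\tilde\lambda|+r$, and hence

$$|\tilde\lambda'|\le C\ell^{-1}\big(|\tilde\lambda|+r\big).$$

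Since $r$ is constant, Gronwall's inequality shows that $\tilde\lambda$ has a limit $\lambda_\infty$, with $|\tilde\lambda-\lambda_\infty|\le C\ell^{-1}(|\tilde\lambda|+r)\le Cp^0$. ∎

Regard $\lambda_\infty$ as a function of the initial momentum. Define

$$\mathcal A=\tfrac12\big(|\alpha_+|^2+|\alpha_-|^2\big),\qquad \mathcal P(\lambda,r,y)=\big(e^{-4y/3}\lambda^2+e^{2y/3}r^2\big)^{1/2},$$

$$V(y)=\mathcal Ae^{-2y/3}+\int f_0\,\mathcal P(\lambda_\infty,r,y)\,dp.$$

For each particle,

$$\ell p^0=\mathcal P(\lambda,b|q|,y),\qquad \ell p^0\big(v^2-\tfrac12(1-v^2)\big)=-\tfrac32\,\partial_y\mathcal P(\lambda,b|q|,y).$$

For bounded $y$, both $\mathcal P$ and $\partial_y\mathcal P$ are globally Lipschitz in their first two arguments. Also $\int fp^0dp=O(\ell^{-1})$ and $\ell^4/(ab)^2=e^{-2y/3}$. Proposition 3 and (19) therefore give

$$\ell^4\big(3H^2X^2+\rho\big)=V(y)+O(\ell^{-1}),\tag{30}$$

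$$\ell^4\big(3H^2X^2+S_{11}-\tfrac12S_\perp\big)=-\tfrac32V_y(y)+O(\ell^{-1}).\tag{31}$$

**Lemma 3.** *The function $V$ is strictly convex and has a unique minimum point $y_\infty$. The numbers*

$$X_\infty^2=\frac{\mathcal Ae^{-2y_\infty/3}}{V(y_\infty)},\qquad \kappa=\frac{9V_{yy}(y_\infty)}{2V(y_\infty)}$$

*satisfy $X_\infty^2<\frac13$ and $1\le\kappa\le2$.*

*Proof.* By (23) and Fatou's lemma, $\lambda_\infty\ne0$ almost everywhere with respect to $f_0\,dp$. The same holds for $r$. So $V\to\infty$ as $y\to\pm\infty$.

Put $\vartheta=e^{-4y/3}\lambda_\infty^2/\mathcal P^2\in(0,1)$. Direct differentiation gives

$$\partial_y\mathcal P=\big(\tfrac13-\vartheta\big)\mathcal P,\qquad \partial_y^2\mathcal P=\big(\tfrac19+\tfrac43\vartheta-\vartheta^2\big)\mathcal P>0.$$

The term $\mathcal Ae^{-2y/3}$ obeys the same formulas with $\vartheta=1$. Thus $V$ is strictly convex.

At $y_\infty$, let $\langle\cdot\rangle$ be the average which gives weight $X_\infty^2$ to $\vartheta=1$ and weight $f_0\mathcal P\,dp/V$ to the particles. The equation $V_y=0$ says that $\langle\vartheta\rangle=\frac13$. The particles contribute a positive amount to this average, so $X_\infty^2<\frac13$.

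Finally, $\kappa=\frac52-\frac92\langle\vartheta^2\rangle$ and $\frac19=\langle\vartheta\rangle^2\le\langle\vartheta^2\rangle\le\langle\vartheta\rangle=\frac13$. ∎

### 4.4 Massless particles: estimate of $\Sigma_+$ and the Weyl parameter

Put $h=\ell^2H$ and $Y=\ell^2(\dot y+\frac12w)$. Adding half of (20) to (15) replaces $2|\nu|^2$ by $|s|^2+|\nu|^2$, up to terms of order $MH^2$. With (13), (28), (30) and (31) we arrive at

$$y'=\frac Yh+O(\ell^{-1}),\qquad Y'=-Y-\frac{3}{2h}V_y(y)+O(\ell^{-1}),\tag{32}$$

$$3h^2=\tfrac13Y^2+V(y)+O(\ell^{-1}).\tag{33}$$

By Proposition 2, $h\to H_\infty$, and $Y=-3h\Sigma_++O(\ell^{-1})$ is square integrable in $\tau$. Since $Y'$ is bounded, $Y\to0$. Then (33) gives $V(y)\to3H_\infty^2$.

The limit points of the bounded function $y$ thus form an interval on which $V$ is constant. By strict convexity, $y$ converges. By (32), $Y'$ then converges too, and its limit must be zero. Hence $y\to y_\infty$ and $V(y_\infty)=3H_\infty^2$.

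Let $\mathbf x=(y-y_\infty,\,Y/H_\infty)$. By (33), $h=H_\infty+O(|\mathbf x|^2+\ell^{-1})$, so (32) becomes

$$\mathbf x'=\mathsf A\mathbf x+O\big(|\mathbf x|^2+e^{-\tau}\big),\qquad \mathsf A=\begin{pmatrix}0&1\\-\kappa&-1\end{pmatrix}.$$

By Lemma 3, the eigenvalues of $\mathsf A$ are $-\frac12\pm i\omega$ with $\omega=(\kappa-\frac14)^{1/2}\in[\frac{\sqrt3}2,\frac{\sqrt7}2]$.

Choose a norm in which $e^{\tau/2}e^{\mathsf A\tau}$ is an isometry. Since $\mathbf x\to0$, we first obtain $\mathbf x=O(e^{-\tau/3})$. Then $(e^{-\mathsf A\tau}\mathbf x)'=O(e^{-\tau/6})$, so $\mathbf x=O(e^{-\tau/2})$. Inserting this bound once more gives

$$\mathbf x=e^{\mathsf A\tau}\mathbf x_\infty+O(e^{-\tau}).\tag{34}$$

In particular $h=H_\infty+O(\ell^{-1})$, and so $t=\frac{\ell^2}{2H_\infty}(1+O(\ell^{-1}))$. We can now state the result.

**Theorem 2.** *Consider any expanding Bianchi VII₀ solution of the massless Einstein-Vlasov system with $f_0$ as in Section 2.1. There are a positive definite matrix $\mathcal G_{ab}$ and constants $M_*>0$, $c,\delta\in\mathbb R$, $\omega\in[\frac{\sqrt3}2,\frac{\sqrt7}2]$ and $X_\infty\ge0$ with $X_\infty^2<\frac13$, such that*

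$$g_{ab}=t\big(\mathcal G_{ab}+O(t^{-1/4})\big),\qquad H=\frac1{2t}\big(1+O(t^{-1/2})\big),\qquad M=M_*t^{-1/2}\big(1+O(t^{-1/4})\big),$$

$$\Sigma_+=c\,t^{-1/4}\cos\big(\tfrac\omega2\log t+\delta\big)+O(t^{-1/2}),\qquad U=O(t^{-1/2}),\qquad X=X_\infty+O(t^{-1/4}),$$

$$\frac{S_{11}}{3H^2}=\frac13-X_\infty^2+O(t^{-1/4}),\qquad \frac{S_\perp}{3H^2}=\frac23+O(t^{-1/4}).$$

*Exactly one of the following holds.*

1. *$X_\infty>0$. Then $\sigma/H$ does not tend to zero, and $\mathcal W=\frac{2X_\infty}{M_*}\,t^{1/2}\big(1+O(t^{-1/4})\big)$.*
2. *$X_\infty=0$. Then $X=O(t^{-1/2})$, $\sigma/H\to0$, and $\mathcal W$ is bounded.*

*Proof.* The estimates for $g$, $H$, $M$, $\Sigma_+$ and $U$ follow from (34), Lemma 2, (14) and (28). Proposition 3 gives

$$X=\frac{\sqrt{\mathcal A}\,e^{-y/3}}{\sqrt3\,h}+O(\ell^{-1}).$$

This yields the statements about $X$, and (17) yields those about $\mathcal W$. The pressures are determined by (31), by $S=\rho$ and by the constraint.

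Finally, $2ab\,s=\alpha_+e^{2i\phi}+\alpha_-e^{-2i\phi}+O(\ell^{-1})$ and $\phi\to\infty$. Hence $\limsup|s|^2/(3H^2)\ge\frac12X_\infty^2$. ∎

### 4.5 The limiting energy of the wave

We say that initial data converge if $g$ and $k$ converge and the functions $f_0$ converge uniformly, with supports in a fixed compact subset of $\mathbb R^3\setminus\{0\}$.

**Theorem 3.** *The number $X_\infty$ depends continuously on the initial data. In particular, the data for which $\mathcal W$ diverges form an open set. The set of values taken by $X_\infty^2$ is exactly $[0,\frac13)$.*

*Proof.* Define $\mathcal A_t=3a^2b^2H^2X^2$. Define $V_t$ like $V$, with $\mathcal A_t$ and $\lambda(t)$ in place of $\mathcal A$ and $\lambda_\infty$. By Proposition 3, for $t\ge t_1$, $\ell\ge C$ and any compact interval $I$,

$$|\mathcal A_t-\mathcal A|+\sup_I|V_t-V|\le C_I\,\ell(t)^{-1},\tag{35}$$

where $C_I$ is uniform.

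Given a solution, choose $t_1$ with $F(t_1)<\varepsilon_0/4$. This inequality, and bounds for $Z(t_1)$ and $1/c_0$, persist for nearby data. For fixed $t$, the quantities $\ell$, $\mathcal A_t$ and $V_t$ depend continuously on the data. By (35), so do $\mathcal A$ and, locally uniformly, $V$. By Lemma 3, so do $y_\infty$ and $X_\infty$.

To find the range, fix $\theta\in(0,\frac13)$. Choose $f_0$ depending only on $|p_1|$ and $r$, such that

$$\int f_0\,\frac{p_1^2}{|p|}\,dp=\theta\rho_*,\qquad \rho_*=\int f_0|p|\,dp,$$

where $|p|$ is the Euclidean norm. For $\Lambda>0$ and real $s_*$, take

$$g_{ab}=\Lambda^2\delta_{ab},\qquad k^a_b=\Lambda^{-2}\operatorname{diag}(H_*,\,H_*+s_*,\,H_*-s_*),\qquad 3H_*^2=\rho_*+s_*^2.$$

The constraints hold. At $t_0$ we have $\ell=\Lambda$, $F=2H_*/\Lambda$ and $Z=3H_*$. For large $\Lambda$, (35) therefore applies at $t=t_1=t_0$ with constants independent of $\Lambda$. Moreover,

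$$V_{t_0}(y)=s_*^2e^{-2y/3}+\int f_0\,\mathcal P(p_1,r,y)\,dp$$

does not depend on $\Lambda$. If $s_*^2=\frac12(1-3\theta)\rho_*$, its minimum is at $y=0$. As $\Lambda\to\infty$ we then obtain

$$X_\infty^2\longrightarrow\frac{s_*^2}{s_*^2+\rho_*}=\frac{1-3\theta}{3-3\theta}.$$

This is arbitrarily close to $\frac13$ for small $\theta$.

If instead $s_*=0$, the data are invariant under rotations of $(e_2,e_3)$. By uniqueness so is the solution, and $X\equiv0$. Varying $s_*$ and using continuity gives every value in between. ∎

## 5 Conclusions and Outlook

In Bianchi VII₀, the behaviour found in [5] near the dust solution holds for all data. With massive particles it depends only on energy conditions and the conservation of rest mass. With massless particles the rescaled metric also converges, but the wave can keep any fraction of the energy below one third. The particles then arrange their pressures so that the total pressure, including that of the wave, is isotropic. This balance is the equilibrium line of [6], which is thus approached by all solutions.

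Three questions remain. We have shown that the massless data with diverging Weyl parameter form a non-empty open set, but not that this set is dense. For the Boltzmann equation, Theorem 1 assumes global existence and does not prove it. Finally, Proposition 3 uses the absence of collisions, so the precise asymptotics of massless particles with collisions need a different argument.

## References

1. H. Barzegar, Q. Vigneron, *On the late-time behavior of the non-tilted massless Einstein–Vlasov system in Bianchi type VI₀ cosmologies*, arXiv:2612.09826.
2. J. Ehlers, P. Geren, R. K. Sachs, *Isotropic solutions of the Einstein-Liouville equations*, J. Math. Phys. 9 (1968) 1344.
3. J. M. Heinzle, C. Uggla, *Monotonic functions in Bianchi models: why they exist and how to find them*, Class. Quantum Grav. 27 (2010) 015009.
4. S. Hervik, R. J. van den Hoogen, W. C. Lim, A. A. Coley, *The futures of Bianchi type VII₀ cosmologies with vorticity*, arXiv:gr-qc/0509032.
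5. H. Lee, E. Nungesser, *Self-similarity breaking of cosmological solutions with collisionless matter*, arXiv:1701.07900.
6. H. Lee, E. Nungesser, J. Stalker, *On almost Ehlers-Geren-Sachs theorems*, arXiv:2111.01065.
7. P. G. LeFloch, J. Smulevici, *Future asymptotics and geodesic completeness of polarized T²-symmetric spacetimes*, Anal. PDE 9 (2016) 363.
8. V. N. Lukash, *Physical interpretation of homogeneous cosmological models*, Nuovo Cimento B 35 (1976) 268.
9. C. W. Misner, *The isotropy of the universe*, Astrophys. J. 151 (1968) 431.
10. U. S. Nilsson, M. J. Hancock, J. Wainwright, *Non-tilted Bianchi VII₀ models: the radiation fluid*, arXiv:gr-qc/9912019.
11. A. D. Rendall, *Cosmic censorship for some spatially homogeneous cosmological models*, Ann. Phys. 233 (1994) 82.
12. A. D. Rendall, *The initial singularity in solutions of the Einstein-Vlasov system of Bianchi type I*, arXiv:gr-qc/9505017.
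13. A. D. Rendall, K. P. Tod, *Dynamics of spatially homogeneous solutions of the Einstein-Vlasov equations which are locally rotationally symmetric*, arXiv:gr-qc/9811051.
14. H. Ringström, *On a wave map equation arising in general relativity*, Comm. Pure Appl. Math. 57 (2004) 657.
15. H. Ringström, *On the Topology and Future Stability of the Universe*, Oxford University Press, 2013.
16. J. Wainwright, G. F. R. Ellis (eds.), *Dynamical Systems in Cosmology*, Cambridge University Press, 1997.
17. J. Wainwright, M. J. Hancock, C. Uggla, *Asymptotic self-similarity breaking at late times in cosmology*, arXiv:gr-qc/9812010.
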